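# Optimal strong-diameter decompositions of minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\Delta>0$, every weighted $K_r$-minor-free graph has a random partition into induced subgraphs of diameter at most $\Delta$ that cuts each edge $e$ with probability $O(\log r)\,\ell(e)/\Delta$. This is optimal. The best previous bound independent of the number of vertices was $O(r)$, even for treewidth $r$. We also construct strong-diameter sparse covers with padding $4+\varepsilon$ and overlap polynomial in $r$. The previous overlap was exponential in $r$, and the result answers two questions of Conroy and Filtser.

## 1. Introduction

Graphs are finite, with positive edge lengths $\ell$, and $r\ge3$. The *weak diameter* of a vertex set $S$ is measured in $G$. Its *strong diameter* is measured in $G[S]$.

A *strong (weak) $(\beta,\Delta)$-decomposition* is a random partition into sets of strong (weak) diameter at most $\Delta$ such that
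$$\Pr[e\text{ is cut}]\le\beta\,\ell(e)/\Delta\qquad\text{for every edge }e .$$
Equivalently, any two vertices $u,v$ are separated with probability at most $\beta\, d_G(u,v)/\Delta$. These are also called low-diameter, separating or probabilistic decompositions.

A *strong cover with padding $p$ and overlap $s$* at scale $\Delta$ is a family of sets of strong diameter at most $\Delta$ such that every ball of radius $\Delta/p$ lies in some set and every vertex lies in at most $s$ sets.

### Previous results

For weak decompositions of $K_r$-minor-free graphs, the bound on $\beta$ fell from $O(r^3)$ [KPR] to $O(r^2)$ [FT] and $O(r)$ [AGGNT]. Conroy and Filtser [CF] then obtained the optimal $O(\log r)$, following the treewidth case [FFI+].

For strong decompositions, the bounds were $2^{O(r)}$ [AGMW], $O(r^2)$ [AGGNT] and $O(r)$ [F19]. Logarithmic bounds were known in terms of genus and of pathwidth. For $n$-vertex graphs of treewidth $r$, the bound $O(\log r+\log\log n)$ was also known [AGGNT].

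Filtser [F24] constructed strong covers with padding $O(r)$ and overlap $O(r^2)$, and with padding $4+\varepsilon$ and overlap $O(1/\varepsilon)^r$. Conroy and Filtser obtained padding $8+\varepsilon$ and overlap $O(r^4/\varepsilon^2)$, but only with weak diameter. They asked whether polynomial overlap is possible with constant padding and strong diameter. They also asked whether it is possible with padding $4+\varepsilon$.

### New results

**Theorem 1.** Every $K_r$-minor-free graph has a strong $(O(\log r),\Delta)$-decomposition for every $\Delta>0$.

Expanders on fewer than $r$ vertices require $\beta=\Omega(\log r)$ even with weak diameter [Bar], so Theorem 1 is optimal. It also gives the optimal bound $O(\log r)$ for treewidth $r$.

**Theorem 2.** For $0<\varepsilon\le1$, every $K_r$-minor-free graph has, at every scale, a strong cover with padding $4+\varepsilon$ and overlap $(r/\varepsilon)^{O(1/\varepsilon)}$.

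Theorem 1 has two limitations.

- It concerns edges and pairs. The decompositions of [F19, CF] are also *padded*, meaning that they keep whole balls together. A strong padded decomposition with parameter $O(\log r)$ remains open.
- Its proof is constructive, but it uses a recursion of depth $O(\log r)$ with polynomially many calls per level. I do not claim a running time polynomial in both $n$ and $r$.

### Results used

We use three published results about $K_r$-minor-free graphs, applied to each component when the graph is disconnected.

**(A)** [F19] Strong $(O(r),\Delta)$-decompositions exist for all $\Delta$.

**(B)** [CF] Weak $(\beta_0,\Delta)$-decompositions exist for all $\Delta$, with $\beta_0=O(\log r)$.

**(C)** [CCL+] (Buffered cop decomposition with radius $1/2$.) The vertices can be partitioned into parts arranged in a rooted tree with the following properties. Here $\operatorname{dom}X$ is the union of the part $X$ and its descendants.

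- Edges leaving $\operatorname{dom}X$ go only to proper ancestors of $X$, and to at most $r$ of them.
- $X$ contains a shortest-path tree of $G[\operatorname{dom}X]$ with at most $r$ leaves. Every vertex of $X$ is within distance $1/2$ of this tree in $G[X]$.
- If a proper descendant $X'$ of $X$ has a vertex at distance less than $1/(2r)$ from $X$ in $G[\operatorname{dom}X]$, then $X$ is adjacent to $\operatorname{dom}X'$.

### Approach

Section 2 removes the vertices of a graph in rounds. Before it is removed, each vertex is reached from a nearby small connected set, called a seed. Only $\operatorname{poly}(r)$ seeds reach any one vertex. Theorem 2 follows in Section 3.

Theorem 1 is proved by improving any valid parameter $\beta$ to $\beta/2+O(\log r)$. We start from a partition with parameter $\beta$ and give each vertex a large constant budget $L$. The seeds spend this budget on overlapping sets of small strong diameter. Each vertex is covered with expected weight $\Omega(L)$, while a typical old boundary edge is charged only $O(1)$. This gains a factor $\Omega(L)$ on the old boundary.

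Several ideas are borrowed. Cop decompositions come from [And, AGGNT], and bounding the number of nearby centers level by level is inspired by [FFI+, CF]. Recursive layering with random residues is as in [DS]. Our sets are connected for the same reason as the clusters of [MPX].

## 2. Removal schedules

A *frame of width $w$* in a weighted graph $H$ consists of a partition of $V(H)$ into linearly ordered *parts*, a graph $\Gamma$ on the parts, and a family of vertex sets called *seeds*. We require:

- **(F1)** Parts joined by an edge of $H$ are adjacent in $\Gamma$. The earlier neighbors of any part form a clique of size at most $w$.
- **(F2)** Each seed lies in one part and has strong diameter at most $3$. Each vertex lies in one or two seeds.
- **(F3)** For each part $X$, vertex $u$ and $k\ge1$, at most $wk$ seeds of $X$ are within distance $k$ of $u$ in the subgraph induced by $X$ and the later parts.

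By (F1), no interior part of a chordless path in $\Gamma$ is later than both its neighbors. Hence:

$$\text{once a chordless path moves to a later part, all its remaining steps do so.}\tag{1}$$

**Lemma 3.** There are labels $a(X)\in\mathbb Z^w$ with the following property. If $X$ is an earlier neighbor of $X'$, then $a(X)\ne a(X')$, and $a_j(X')=a_j(X)+1$ at the first coordinate $j$ where they differ.

*Proof.* Let $a_1(X)=0$ if $X$ has no earlier neighbor. Otherwise let $a_1(X)$ be one plus the minimum of $a_1$ over its earlier neighbors. These neighbors form a clique, so by induction along the order their values differ by at most one. Thus each of them has value $a_1(X)-1$ or $a_1(X)$.

Keep only the edges whose ends have equal $a_1$. The earlier neighbors of each part now form a clique of size at most $w-1$. Recurse to define the other coordinates. ∎

A *depth function* assigns each part a vector in $\mathbb Z^w$ that strictly increases, lexicographically, from the earlier to the later end of every edge of $\Gamma$. Vertices and seeds inherit the depth of their part.

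We call the depths that occur *rounds* and number them $1,\dots,m$ in order. The rounds with a given prefix form a *block*. Blocks are intervals of rounds, and they form a tree of height $w$.

The depth function has *branching at most $b$ at range $k$* if the following holds for every vertex $u$ and block $I$. The paths of length at most $k$ from $u$ that visit no depth before $I$ end in at most $b$ different children of $I$.

**Lemma 4.** Let $u$ have depth at least $t$, and let $k\ge1$. Call a seed of depth at most $t$ *visible from $(u,t)$* if it is reached from $u$ by a path of length at most $k$ whose vertices, except possibly the last, have depth at least $t$. Then at most $(w+1)wk$ seeds are visible.

*Proof.* In the subgraph of $\Gamma$ induced by the parts of depth at least $t$, let $Q$ be the component containing the part of $u$. Let $X_0$ be its earliest part. By (1), applied to chordless paths in $Q$ starting at $X_0$, all other parts of $Q$ have depth greater than $t$.

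Suppose $X$ has depth less than $t$ and is adjacent to $Q$. A shortest path from $X$ through $Q$ to $X_0$ starts by moving to a later part. By (1) and the choice of $X_0$, it is a single edge.

Thus every visible seed lies in $X_0$ or in an earlier neighbor of $X_0$. None of these at most $w+1$ parts is later than any part of $Q$, so (F3) applies to each. ∎

**Lemma 5 (schedule).** Let $k\ge1$. Suppose $H$ has a frame of width $w$ and a depth function with branching at most $b$ at range $k+3$. Then there are unions of seeds
$$V(H)=U_1\supseteq U_2\supseteq\dots\supseteq U_{m+1}=\emptyset$$
and a *firing round* $t(Y)$ for each seed $Y$ with the following properties. Write $d_Y$ for distance from $Y$ in $H[U_{t(Y)}\cup Y]$, taken to be infinite outside that graph.

- **(a)** If $y\in U_t\setminus U_{t+1}$, then $d_Y(y)\le11$ for some seed $Y$ with $t(Y)\le t$.
- **(b)** Each vertex $v$ satisfies $d_Y(v)\le k$ for at most $(2wbk)^{O(k)}$ seeds $Y$.

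*Proof.* Initially all seeds are alive. Let $U_t$ be the union of the seeds alive in round $t$. For a block $I$, let $W(I)$ be this union in the first round of $I$. Let $A(I)$ be the set of vertices of $W(I)$ with depth in $I$.

At the end of round $t$, do the following.

1. Each living seed $Y$ of depth $t$ dies. Let $J(Y)$ be the leaf block $\{t\}$.
2. For each block $I'$ ending at $t$, with parent $I$, *kill* every living seed $Y$ that has depth in $I$ and is within distance $8$ of $A(I')$ in $H[W(I')]$. Set $J(Y)=I$.

In both cases the depth of $Y$ lies in $J(Y)$. Define $t(Y)$ to be the last round of $J(Y)$. Note that a killed seed fires after it has died.

If $Y$ is killed in a round of a block $I'$ other than its last, then $J(Y)\subseteq I'$. So for a seed $Y$ alive at the start of $I'$:

- **(i)** if its depth is in $I'$, then $J(Y)\subseteq I'$;
- **(ii)** if its depth is after $I'$, then it is alive in every round of $I'$.

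*Proof of (a).* The vertex $y$ lies in a seed $Z$ that dies at the end of round $t$. If $Z$ has depth $t$, take $Y=Z$.

Otherwise, for some block $I'$ ending at $t$, a path of length at most $8$ in $H[W(I')]$ runs from $A(I')$ to $Z$. Its last vertex in $A(I')$ lies in a seed $Y$ alive at the start of $I'$. By (i), $t(Y)\le t$. By (ii), the rest of the path lies in $U_t\subseteq U_{t(Y)}$, as does $Z$. Hence $d_Y(y)\le8+3$.

*Proof of (b).* For $s\le k$, let $c(s)$ be the maximum, over seeds $Z$, of the number of seeds $Y$ such that $Z$ is alive in round $t(Y)$ and $\min_Z d_Y\le s$. Then $c(s)=0$ for $s<0$. We use Lemma 4 at range $k+3$, and put $q=(w+1)w(k+3)$.

Fix $Z$, of depth $t_0$, and fix $u\in Z$. Each counted seed $Y$ has $t(Y)\le t_0$. It is reached from $u$ by a path $\pi_Y$ of length at most $s+3$ whose vertices, except possibly the last, lie in $U_{t(Y)}$.

Call a block $I'$ *near* if it ends before $t_0$ and $u$ is within distance $4$ of $A(I')$ in $H[W(I')]$. A block has at most one near child. Indeed, suppose $I'$ precedes its sibling $I''$ and both are near. Since $W(I'')\subseteq W(I')$, some seed with depth in $I''$ that is alive at the start of $I''$ is within distance $8$ of $A(I')$ in $H[W(I')]$. But that seed would have been killed at the end of $I'$.

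Call a block *open* if it contains $t_0$ or is a near child of an open block. There are at most $(w+1)^2$ open blocks. Every counted $Y$ is visible from $(u,t(Y))$, so each open block equals $J(Y)$ for at most $q$ counted seeds.

Now suppose $J(Y)$ is not open. Then it lies in a non-open child $I'$ of an open block. This child ends before $t_0$ and is not near. By the branching assumption, each open block has at most $b$ children that arise in this way.

Let $t'$ be the last round of $I'$, and let $z$ be the first vertex of $\pi_Y$ with depth at most $t'$. There are two cases.

- If $z$ is the last vertex of $\pi_Y$, then $Y$ is visible from $(u,t')$.
- Otherwise $z$ lies in a seed $Z'$ that is alive in round $t(Y)$ and visible from $(u,t')$. Moreover $z\in A(I')$, and the segment of $\pi_Y$ from $u$ to $z$ lies in $W(I')$. Since $I'$ is not near, this segment is longer than $4$. So $d_Y(z)\le s-1$.

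Therefore
$$c(s)\le (w+1)^2\Big(q+bq\big(1+c(s-1)\big)\Big),$$
which gives $c(k)\le(2wbk)^{O(k)}$. A vertex lies in at most two seeds, so the count in (b) is at most $2+2c(k)$. ∎

## 3. Sparse covers

**Lemma 6.** For every $k\ge1$, every $K_r$-minor-free graph has seeds satisfying (F2) and a schedule as in Lemma 5, with the bound $(rk)^{O(k)}$ in (b).

*Proof.* Take the parts from (C), ordered with ancestors first. Join $X'$ in $\Gamma$ to each proper ancestor adjacent to $\operatorname{dom}X'$. Since domains are nested, (F1) holds. Also, a path from $X$ that avoids earlier parts stays in $\operatorname{dom}X$.

On each root-to-leaf path of the tree in $X$, and for each integer $j\ge0$, choose as a center the first vertex, if any, whose distance from the root lies in $[j,j+1)$. Let the seeds be the Voronoi cells of these centers in $G[X]$, with ties broken by a fixed order. They have strong radius at most $3/2$.

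The root-to-leaf paths are shortest paths in $G[\operatorname{dom}X]$. So each contributes at most $2k+5$ seeds to the count in (F3). We obtain a frame of width $7r$.

Use the labels of Lemma 3 as the depth function. It remains to show that the branching at range $k$ is $O(rk)$.

Take two paths from $u$ as in the definition of branching, both ending at depths in $I$. Together they form a walk of length at most $2k$ that visits no depth before $I$. Split it greedily into at most $4rk+1$ subwalks, each shorter than $1/(2r)$, joined by single edges. By (C), the earliest part met by a subwalk is $\Gamma$-adjacent to every other part that the subwalk meets.

Hence the two end parts are joined by a $\Gamma$-path of $O(rk)$ edges that uses only parts met by the walk. Take a shortest such path. By (1), no depth on it exceeds the larger end depth, so all its depths lie in $I$. By Lemma 3, the coordinate indexing the children of $I$ changes by at most one along each edge. So only $O(rk)$ children occur. ∎

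**Proof of Theorem 2.** Rescale so that $\Delta=(4+\varepsilon)\rho$ with $\rho=25/\varepsilon$. Apply Lemma 6 with $k=2\rho+11$, and take the sets $\{v:d_Y(v)\le k\}$. Their strong diameter is at most $2k+3=\Delta$, and their overlap is $(r/\varepsilon)^{O(1/\varepsilon)}$.

Let $B$ be a ball of radius $\rho$, and let $t$ be the last round with $B\subseteq U_t$. Choose $y\in B\setminus U_{t+1}$, and take the seed $Y$ given by Lemma 5(a). Since $B\subseteq U_{t(Y)}$ and $B$ has strong diameter at most $2\rho$, we have $d_Y\le11+2\rho$ throughout $B$. ∎

For an edge set $P$, write $\ell(P)$ for its total length.

**Corollary 7.** Let $G$ be $K_r$-minor-free and let $\rho\ge1$. There are edge sets $P_v$, for $v\in V(G)$, with $\ell(P_v)\le(r\rho)^{O(\rho)}$ and the following property. If $d_G(u,v)\le\rho$, then $P_u\cup P_v$ contains a $u$–$v$ path of length at most $d_G(u,v)+28$.

*Proof.* Apply Lemma 6 with $k=\rho+11$, and fix one vertex in each seed. Let $P_v$ be the union of shortest paths from $v$ to the fixed vertices of the seeds $Y$ with $d_Y(v)\le k$.

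Given a shortest $u$–$v$ path, apply Lemma 5(a) to a vertex $y$ of it that is removed first. The resulting seed has $d_Y(u)\le d_G(u,y)+11$ and $d_Y(v)\le d_G(v,y)+11$. Reaching its fixed vertex adds at most $3$ on each side. ∎

## 4. Two elementary lemmas

A set *cuts* an edge if it contains exactly one of its ends.

**Lemma 8 (carving).** Suppose that for every nonempty $R\subseteq V(G)$ we have a finite measure $\mu_R$ on nonempty subsets of $R$ such that
$$\mu_R\{S\ni v\}\ge1\quad(v\in R),\qquad \mu_R\{S\text{ cuts }e\}\le\kappa\ell(e)\quad(e\in E(G[R])).$$
Starting from $R=V(G)$, repeatedly sample a set proportionally to $\mu_R$ and remove it from $R$. The resulting partition cuts each edge $e$ with probability at most $\kappa\ell(e)$.

Moreover, for an edge set $P$, let $\nu(P)$ count the steps that cut an edge of $P$ whose two ends are still in $R$. Then
$$\mathbb E\,\nu(P)\le\kappa\ell(P),\qquad \mathbb E\big[\mathbf 1_{e\text{ cut}}\,\nu(P)\big]\le\kappa\ell(e)\big(1+2\kappa\ell(P)\big).\tag{2}$$

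*Proof.* While both ends of $e$ remain, the probability that the next set cuts $e$ is at most $\kappa\ell(e)$ times the probability that it meets $e$. So from any state, the probability that a future step cuts $e$ is at most $\kappa\ell(e)$. This proves the first two bounds.

For the last bound, the step that cuts $e$ contributes at most $\kappa\ell(e)$. For each $e'\in P$, the probability that $e$ is cut at one step and $e'$ at a later step is at most $\kappa^2\ell(e)\ell(e')$. The same holds in the opposite order. Sum over $e'$. ∎

Given $\tau\ge1$, put $\lambda=1+\ln\tau$. Define $h(x)=0$ for $x\le0$, and
$$h(x)=\frac1\lambda\ln\frac{1+e^{\lambda(x-1)}}{1+e^{-\lambda}}\qquad(x\ge0).$$
Then, with derivatives taken away from $0$,
$$x-2\le h(x)\le\max(x,0),\qquad 0\le h'\le1,\qquad h'\le\lambda h+1/\tau .\tag{3}$$
The last inequality follows from $z/(1+z)\le\ln(1+z)$ and $\ln(1+e^{-\lambda})\le1/\tau$.

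Call a function on a graph *Lipschitz* if it changes by at most $\ell(e)$ across each edge $e$.

**Lemma 9.** Let $\Psi$ and finitely many functions $g_y$ be nonnegative and Lipschitz. We allow $g_y=\infty$ on whole components. Let $\alpha_y\in[0,\infty]$, and set
$$F=\max_y\min\{\alpha_y,\;h(\Psi-g_y)\}.$$
Then $\Psi-F$ is nonnegative and Lipschitz, and for every edge $uv$,
$$|F(u)-F(v)|\le2\ell(uv)\big(\lambda F(u)+\lambda F(v)+1/\tau\big).\tag{4}$$
If $g_y$ is the distance from a set, then $h(\Psi-g_y)$ is nondecreasing along shortest paths towards that set.

*Proof.* The map $\varphi(x,z)=x-h(x-z)$ is nondecreasing in both arguments and is at least $\min(x,z)$. It also satisfies $\varphi(x+c,z+c)=\varphi(x,z)+c$. So $\varphi(\Psi,g_y)$ is nonnegative and Lipschitz, and hence so is
$$\Psi-F=\min_y\max\{\Psi-\alpha_y,\ \varphi(\Psi,g_y)\}.$$

For (4), assume $F(u)\ge F(v)$ and choose $y$ attaining $F(u)$. The function $\Psi-g_y$ changes by at most $2\ell(uv)$ across the edge. The nondecreasing function $\psi=\min(\alpha_y,h)$ satisfies $\psi'\le\lambda\psi+1/\tau$ by (3). This gives (4).

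For the last claim, along such a path $g_y$ decreases by exactly the length travelled, while $\Psi$ decreases by at most that much. ∎

## 5. Proof of Theorem 1

Fix an integer $L\ge2400$. It will eventually be an absolute constant. Suppose that all $K_r$-minor-free graphs have strong $(\beta,\Delta)$-decompositions for all $\Delta$, where $\beta$ is at most the bound in (A). Put
$$\kappa=\beta_0+\beta/L.$$

**Proposition 10.** Let $G=(V,E)$ be $K_r$-minor-free, with all edge lengths at most $1$. There is a finite measure $\mu$ on nonempty sets of strong diameter at most $33L$ such that, for all $v\in V$ and $e\in E$,
$$\mu\{S\ni v\}\ge L/800,\qquad \mu\{S\text{ cuts }e\}\le\big(341\kappa+O_L(\log r)\big)\ell(e).$$

We construct a random measure, and $\mu$ will be its expectation.

### 5.1 The starting partition

For $R\subseteq V$, take a weak $(\beta_0,1)$-decomposition of $G[R]$. Refine it by a strong $(\beta,L)$-decomposition of the graph induced by each piece. Let $\mu_R$ be the expected counting measure on the resulting sets.

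Lemma 8 now gives a random partition $\mathcal C$ of $V$ satisfying (2). We call its sets *clusters*. Each has weak diameter at most $1$ and strong diameter at most $L$. An edge is *crossing* if it joins two clusters, which happens with probability at most $\kappa\ell(e)$.

Form $G^+$ by adding to each cluster $C$ a new vertex $o_C$, joined to all vertices of $C$ by edges of length $1/2$. In $G^+$ we regard $o_C$ as a member of its cluster. Vertices of $V$ are called *real*. Two facts follow from the diameter bounds on clusters.

- On real vertices, $d_G\le d_{G^+}$.
- A path of length $s$ in $G^+$ with real ends becomes a walk of length at most $Ls$ in $G$ when each passage through a vertex $o_C$ is replaced by a path inside $C$.

### 5.2 A frame made of clusters

We build a frame of width $w=r^2$ in $G^+$ whose parts and seeds are unions of clusters. Parts are ordered by creation and collected into connected *groups*. We maintain that the completed groups adjacent to any component of the unassigned vertices are pairwise adjacent. There are at most $r-2$ such groups, since otherwise they and the component would give a $K_r$ minor in $G$.

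Take a component $Q$ of the unassigned vertices. Start a new group $Z$ with one cluster of $Q$, viewed as the part defined by a one-vertex path.

While some old group adjacent to $Q$ is not adjacent to $Z$, take a shortest path in $G^+[Q\setminus Z]$ from a neighbor of $Z$ to a neighbor of that group. Such a path exists because $Q$ is connected. The union of the clusters it meets is a new part, which we add to $Z$. The completed group has at most $r-1$ parts, and the invariant is preserved.

Join a part $X'$ in $\Gamma$ to each earlier part adjacent to the component of $X'$ in the graph induced by $X'$ and the later parts. There are at most $(r-1)^2$ such parts. They form a clique, because the corresponding component of each of them contains that of $X'$. This is (F1).

Consider a part and its defining path. For each integer $j\ge0$, take the path vertices at distance in $[j,j+1)$ from its start. If there are any, the union of their clusters is a seed. Its strong diameter in $G^+$ is at most $3$.

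The defining path is shortest in the graph induced by its part and the later parts. Its vertices in any one cluster are therefore within distance $1$ of each other along the path, so each cluster lies in at most two seeds. For the same reason, the count in (F3) is at most $2k+4\le wk$.

### 5.3 Bounding the branching

Before sampling $\mathcal C$, fix the sets $P_v$ of Corollary 7 for $G$, with $\rho=2L$. They satisfy $\ell(P_v)\le M$, where $M=r^{O_L(1)}$. Choose an integer $N=r^{O_L(1)}$ such that $\eta=w(w+1)/N$ satisfies
$$\eta(3+4\kappa M)\le1/L .$$

Take the labels of Lemma 3 and a uniformly random residue $\sigma$ modulo $N$. *Mark* each part that has some coordinate congruent to $\sigma$. In both $G^+$ and $\Gamma$, delete all edges from a marked part to a later part. Let $H$ be the remaining subgraph of $G^+$, and let $G'=H[V]$.

We still have a frame. The surviving earlier neighbors of a part are unmarked, so they still form a clique. Edges inside parts survive, and distances do not decrease.

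Give an unmarked part $X$ the depth $((a_j(X)-\sigma)\bmod N)_{j\le w}$. Give marked parts the depth $(N,\dots,N)$. By Lemma 3 this is a depth function, and every block has at most $N$ children.

Apply Lemma 5 to $H$ with $k=L+15$. Let $\tau=r^{O_L(1)}$ be the bound in (b), and use it to define $h$. Thus $\lambda=O_L(\log r)$.

Call a real vertex $v$ *typical* if no edge of $P_v$ was deleted. Corollary 7 gives
$$d_{G'}(u,v)\le d_G(u,v)+28\quad\text{for typical }u,v\text{ with }d_G(u,v)\le2L.\tag{5}$$
Call a crossing edge *bad* if it was deleted or has an atypical end.

A cluster is incident to a deleted edge only if its part, or one of that part's earlier neighbors, is marked. Given $\mathcal C$, this has probability at most $\eta$. Every crossing edge of $P_v$ is incident to one of the $\nu(P_v)$ clusters counted in Lemma 8. Hence
$$\Pr[v\text{ atypical}\mid\mathcal C]\le\eta\,\nu(P_v).$$
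By (2),
$$\Pr[v\text{ typical}]\ge\tfrac12,\qquad \Pr[e\text{ bad}]\le\eta(3+4\kappa M)\,\kappa\ell(e)\le\kappa\ell(e)/L.\tag{6}$$

### 5.4 Constructing the measure

We maintain two budgets. Initially $\Phi\equiv14$ on $V(H)$ and $\Psi\equiv L$ on $V$.

In round $t$, write $U=U_t$, and let $\delta$ denote distance in $G'[U\cap V]$. The functions $f$ and $F$ below are zero outside $U$. To *output* a family $S(\theta)$ means to add its nonempty members to the measure, weighted by Lebesgue measure in $\theta$.

Process the seeds $Y$ with $t(Y)=t$ one at a time, as follows.

1. **Tip.** Set $f=h(\Phi-d_Y)$ on $U$, and replace $\Phi$ by $\Phi-f$. For $\theta\ge0$, let $T(\theta)$ be the set of real vertices in
$$Y\ \cup\ \{f>\theta\}\ \cup\bigcup_{C:\,f(o_C)>\theta}C .$$
Call $Y$ *ordinary* if $T(0)$ contains a typical vertex. In that case, choose one such vertex $x$.

2. **Point step.** If $Y$ is ordinary and $x\in U$, set $F=h(\Psi-\delta(x,\cdot))$. Output $\{F>\theta\}$ for $\theta>0$, and replace $\Psi$ by $\Psi-F$.

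3. **Cone step.** Set
$$F(v)=\max_{y\in U\cap V}\min\{f(y),\ h(\Psi(v)-\delta(y,v))\}.$$
Output $T(\theta)\cup\{F>\theta\}$ for $0<\theta<14$, and replace $\Psi$ by $\Psi-F$. Do this once if $Y$ is ordinary. Otherwise do it $2L$ times, recomputing $F$ each time.

At the end of the round, **clamp** the budget of every $v\in U_t\cap V$:
$$\Psi(v)\leftarrow\min\{\Psi(v),\ 16+d_{G'}(v,V\setminus U_{t+1})\}.$$

By Lemma 9, both budgets stay nonnegative. Also $\Phi$ is always Lipschitz on $H[U]$, and $\Psi$ on $G'[U\cap V]$. Since budgets only decrease, at each vertex
$$\sum_{\text{seeds}}f\le14,\qquad\sum_{\text{steps}}F\le L.\tag{7}$$

### 5.5 Diameter

If $f(z)>\theta$, then $d_Y(z)<14$. By the last claim of Lemma 9, $f>\theta$ along a shortest path from $z$ to $Y$ until it enters $Y$. Whenever this path passes through a vertex $o_C$, all real vertices of $C$ lie in $T(\theta)$.

Convert such paths as in §5.1. Inside $G[T(\theta)]$, every real vertex with $f>\theta$ is within $14L$ of $Y$, and every vertex of $T(\theta)$ is within $15L$ of $Y$. The real vertices of $Y$ have strong diameter at most $3L$.

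In a cone step, $F(v)>\theta$ gives a vertex $y$ with $f(y)>\theta$ and $\delta(y,v)<L$. By Lemma 9, a shortest path from $v$ to this $y$ stays in $\{F>\theta\}$. So the output set has strong diameter at most $15L+3L+15L=33L$. The sets of a point step similarly have strong diameter at most $2L$.

The same paths show two further facts:
$$T(0)\text{ has weak diameter at most }33\text{ in }G,\tag{8}$$
$$f(v)>0\ \text{ or }\ F(v)>0\quad\Longrightarrow\quad d_Y(v)\le L+15.\tag{9}$$

### 5.6 The weight of sets cutting an edge

Fix $e=uv\in E$.

*Bad edges.* A vertex lies in at most two seeds. So by (7), the sets containing it have total weight at most $2L(28+14+14)+L=113L$. A bad edge is therefore cut with weight at most $226L$.

Now suppose $e$ is not bad. In particular, it is an edge of $G'$. A union of sets cuts $e$ only if one of those sets does, so we can treat the ingredients of each output separately.

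*Threshold sets while both ends are in $U$.* In one step, the sets $\{f>\theta\}$ and $\{F>\theta\}$ cut $e$ with weight at most
$$|f(u)-f(v)|+|F(u)-F(v)|.$$
By (9) and Lemma 5(b), this is nonzero in at most $2\tau(2L+1)$ steps. Each function $f$ is used at most $2L$ times. So (4) and (7) bound the total by $O(L\lambda)\,\ell(e)$.

If $e$ lies inside a cluster, nothing else can cut it, since $U$ and all seeds are unions of clusters.

*The extra weight on a crossing edge that is not bad.* Both ends are typical, so they lie in $T(0)$ only for ordinary seeds. These have one cone step each. The seeds $Y$ and the added clusters $C$ therefore contribute at most $2(28+14)=84$.

Once one end, say $v$, has left $U$, the clamp gives $\Psi(u)\le16+\ell(e)\le17$. From then on, the sets $\{F>\theta\}$ contribute at most $17$, and the sets $\{f>\theta\}$ at most $14$. The extra weight is thus at most $115$, independently of $L$.

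Taking expectations and using (6),
$$\mu\{S\text{ cuts }e\}\le\big(226\kappa+115\kappa+O(L\lambda)\big)\ell(e).$$
This is the cut bound of Proposition 10.

### 5.7 The weight of sets containing a vertex

Let $v$ be typical. Since $F\le14$ in cone steps, the sets containing $v$ have weight at least $\sum F(v)$. The budget $\Psi(v)$ falls from $L$ to at most $16$. We must show that point and cone steps, rather than clamps, account for a constant fraction of this fall.

**Claim.** Suppose a clamp lowers $\Psi(v)$ to $z$. Then $\Psi(v)\le z+61$ just before the clamp. Moreover, cone steps have lowered $\Psi(v)$ by at least $1/2$ while it lay in $[z,z+61]$.

*Proof.* Let the clamp occur in round $t$. Then $z=16+s$, where $s$ is the length of a shortest path $\pi$ in $G'$ from $v$ to $V\setminus U_{t+1}$. Let $y$ be the end of $\pi$.

Until this clamp, $\Psi(v)>16+s$. In particular $s<L$. By the previous clamp, or trivially if $t=1$, the path $\pi$ lies in $U_t$.

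Thus $y\in U_t\setminus U_{t+1}$. By Lemma 5(a) and (3), $\Phi(y)$ has fallen to at most $13$. So the seeds processed so far satisfy $\sum f(y)\ge1$.

The path $\pi$ was available in every cone step so far. Each of these steps therefore had
$$F(v)\ge\min\{f(y),h(16)\}=f(y).\tag{10}$$

If the non-ordinary seeds contributed at least $1/2$ to $\sum f(y)$, their $2L$ repetitions would have lowered $\Psi(v)$ by at least $L$. This contradicts $\Psi(v)>16$. So the ordinary seeds contribute more than $1/2$.

Consider the first ordinary seed with $f(y)>0$, and its chosen typical vertex $x$. Both $x$ and $y$ lie in $T(0)$, so (8) gives $d_G(v,x)\le s+33\le2L$. By (5), $G'$ contains a $v$–$x$ path of length at most $s+61$. Let $U$ be the set in use when this seed was processed.

- If the path lies in $U$, then the point step gives $\Psi(v)\le s+63$, by (3).
- If the path leaves $U$, then an earlier clamp has already given $\Psi(v)\le16+s+61$.

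In both cases $\Psi(v)\le z+61$ before this seed's cone step. By (10), this cone step and the later ones up to the clamp lower $\Psi(v)$ by more than $1/2$. ∎

Choose $\lfloor(L-16)/183\rfloor$ intervals of length $183$ in $[16,L]$ with disjoint interiors. Consider one of them.

If no clamp moves $\Psi(v)$ across any portion of its middle third, then point and cone steps account for that whole third. Otherwise, the interval contains the range $[z,z+61]$ of the Claim for that clamp. In both cases, point and cone steps account for at least $1/2$ of the fall within the interval. Hence
$$\sum F(v)\ge\frac12\Big\lfloor\frac{L-16}{183}\Big\rfloor\ge\frac L{400}.$$
By (6), $v$ is typical with probability at least $1/2$. So $\mu\{S\ni v\}\ge L/800$, which proves Proposition 10. ∎

### 5.8 Iteration

Let $G$ be any $K_r$-minor-free graph, rescaled so that $\Delta=33L$. Discard the edges longer than $1$. Such an edge is cut with probability at most $1\le\ell(e)$, and restoring it cannot increase any strong diameter.

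Apply Proposition 10 to every induced subgraph of the remaining graph, multiply the measures by $800/L$, and use Lemma 8. The result is a strong $(\beta',33L)$-decomposition with
$$\beta'\le C\kappa+O_L(\log r)=\frac CL\,\beta+O_L(\log r),\qquad C=33\cdot800\cdot341 .$$

Choose $L=2C$. Then, whenever $\beta$ is valid for all $K_r$-minor-free graphs and all scales, so is
$$\min\{\beta,\ \beta/2+C'\log r\},$$
where $C'$ is an absolute constant. Starting from $\beta=O(r)$, given by (A), and iterating $O(\log r)$ times yields $\beta=O(\log r)$. This proves Theorem 1. ∎
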